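# When dynamic asymptotic dimension equals asymptotic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bönicke proved that the dynamic asymptotic dimension of a principal étale groupoid with compact, totally disconnected unit space is either infinite or equal to its asymptotic dimension. We extend this dichotomy to all finite-dimensional, and all metrizable countable-dimensional, compact unit spaces, in a form that allows isotropy. We then show that it fails for general compact metrizable unit spaces. For actions of a large class of groups we prove it on every compact Hausdorff space. We also prove Bönicke's Hurewicz-type conjecture and answer a question of Pasynkov in the negative.

## 1. Introduction

Groupoids are locally compact, Hausdorff and étale; their closed subgroupoids need not be étale. We write $\operatorname{dad}$ for the dynamic asymptotic dimension of Guentner, Willett and Yu [GWY], recalled in §2.

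Suppose $X=G^0$ is compact. Following [Bö], $\operatorname{asdim}(G)$ is the asymptotic dimension of $G$ for the coarse structure generated by the sets $\{(g,h):r(g)=r(h),\ g^{-1}h\in K\}$, with $K$ compact. One always has $\operatorname{asdim}(G)\le\operatorname{dad}(G)$, and $\operatorname{asdim}(\Gamma\ltimes X)=\operatorname{asdim}\Gamma$ for $X\neq\emptyset$ [Bö, §3].

### Previous results

The dichotomy
$$\operatorname{dad}(G)\in\{\operatorname{asdim}(G),\infty\}\tag{1}$$
was known in the following general settings:

- free actions on zero-dimensional compact metrizable spaces, by Conley, Jackson, Marks, Seward and Tucker-Drob [CJMST];
- $\sigma$-compact principal groupoids with compact totally disconnected unit space, by Bönicke [Bö];
- free actions of countable groups on finite-dimensional compact metric spaces, by Pilgrim [P1].

Pilgrim points out the difficulty that partial actions and groupoids pose for her method, and raises the removal of finite-dimensionality. There are also results for virtually cyclic groups [ALSS], and a recent finiteness criterion for principal ample groupoids [AB].

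### New results

Let $\operatorname{asdim}_{\rm orb}(G)$ be the asymptotic dimension of $X$ for the coarse structure generated by the sets $(r,s)(K)$, with $K$ compact. If $G$ is principal, then $s$ identifies each fibre $G^x$ with the orbit of $x$ and matches the controlled sets defined by each $K$. So $\operatorname{asdim}_{\rm orb}(G)=\operatorname{asdim}(G)$ in that case.

A separable metrizable space is *countable-dimensional* if it is a countable union of zero-dimensional subspaces.

**Theorem A.** *Let $G$ have compact unit space $X$. Suppose that $X$ has finite covering dimension, or is metrizable and countable-dimensional. If $\operatorname{dad}(G)<\infty$, then $\operatorname{dad}(G)=\operatorname{asdim}_{\rm orb}(G)$. In particular, (1) holds if $G$ is principal.*

This contains the three results listed above. Some hypothesis on $X$ is necessary.

**Theorem B.** *There is a second countable principal groupoid $G$ with compact unit space such that*
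$$\operatorname{asdim}(G)=1\qquad\text{and}\qquad\operatorname{dad}(G)=2.$$
*It is the groupoid of a free partial action of $\mathbb Z^4$.*

For global actions of many groups, however, no hypothesis on $X$ is needed. Write $\underline E\Lambda$ for the classifying space for proper actions of $\Lambda$.

**Theorem C.** *Let $\Gamma$ be a countable group. Suppose each finitely generated subgroup $\Lambda$ has a finite-dimensional model for $\underline E\Lambda$ and a bound on the orders of its finite subgroups. Then every action of $\Gamma$ on a nonempty compact Hausdorff space $X$, free or not, satisfies $\operatorname{dad}(\Gamma\ltimes X)\in\{\operatorname{asdim}\Gamma,\infty\}$. The same conclusion holds for every countable linear group in characteristic zero.*

The hypothesis holds for hyperbolic groups and for groups of finite virtual cohomological dimension [Lü]. We do not settle (1) for free global actions of arbitrary groups on arbitrary compact spaces.

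For a continuous homomorphism $\pi:G\to H$, put
$$\operatorname{dad}(\pi)=\sup\{\operatorname{dad}(\pi^{-1}(N)):N\subseteq H\text{ an open subgroupoid},\ \operatorname{dad}(N)=0\}.$$
The next result was conjectured in [Bö, Remark 2.14] as a generalization of the product theorem proved there. Pilgrim [P2] proved a Hurewicz-type theorem for group actions.

**Theorem D.** *For every continuous homomorphism $\pi:G\to H$, we have $\operatorname{dad}(G)\le\operatorname{dad}(\pi)+\operatorname{dad}(H)$.*

Finally, let $f:E\to Y$ be a map of compact metric spaces with fibres of dimension at most $k$. Pasynkov's question asks for a map $g:E\to[0,1]^k$ such that $(f,g)$ has zero-dimensional fibres. Such a $g$ exists if $Y$ is finite-dimensional (Pasynkov), or a C-space [TV]. Levin [Le] showed that $[0,1]^{k+1}$ always suffices. The question is recorded as open in [Le, Va], and we know of no later solution. The construction behind Theorem B answers it.

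**Theorem E.** *There is a map $f$ from a compact metric space $E$ to the Hilbert cube, with fibres of dimension at most one, such that for every continuous $g:E\to[0,1]$ the map $(f,g)$ is constant on some nondegenerate continuum.*

### Sources of the methods

Gluing covers at increasing scales and the Kolmogorov–Ostrand trick are taken from [BDLM, CJMST, Bö]. Lemma 1 and the induction over boundaries have precursors for free actions in [P1]. The substitution in §4 is in the tradition of Pontryagin surfaces. Intersecting one separator for each coordinate of a cube is the classical method of essential families, as in [RSW].

## 2. Small sets

A *scale* is a compact set $K=K^{-1}\subseteq G$ with $s(K)\subseteq K$. For compact symmetric $K$ and $A\subseteq G^0$, a *$K$-chain in $A$* is a nonempty composable sequence of arrows of $K$ whose sources and ranges, the *vertices*, lie in $A$. The products of these chains form a subgroupoid $\langle K|A\rangle$.

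Call $A$ *$(K,L)$-small* if $\langle K|A\rangle\subseteq L$, and *$K$-small* if this holds for some relatively compact $L$. By definition, $\operatorname{dad}(G)\le d$ if, for every scale $K$, the set $s(K)$ is covered by $d+1$ open $K$-small sets.

For symmetric relatively compact $L$, put $K*L=K\cup K\overline LK$. This is a scale whenever $K$ is. We also write $K\cdot A=r(K\cap s^{-1}(A))$.

**Lemma 1.** *Let $A$ be compact and $(K,L)$-small, with $L$ open and relatively compact. Then $\langle K|A\rangle$ is compact, and $A$ has a $(K,L)$-small open neighbourhood.*

*Proof.* Finitely many bisections cover $L$, so its source fibres have at most $n$ elements for some $n$. If two initial products of a chain coincide, deleting the arrows between them leaves the total product unchanged. Hence $\langle K|A\rangle=\bigcup_{l=1}^n(K\cap G|_A)^l$, which is compact.

For the same reason, if a set contains a chain with product outside $L$, then a shortest such chain has length at most $n+1$. The $K$-chains of length at most $n+1$ with product outside $L$ form a compact space. Each has a vertex outside $A$, hence outside some compact neighbourhood of $A$. By compactness, one neighbourhood works for all of them. ∎

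Finite open covers of compact sets have compact shrinkings. So Lemma 1 allows us to use compact sets instead of open sets in the definition of $\operatorname{dad}$.

**Lemma 2.**

(a) *Let $K_1,\dots,K_n$ be scales and $L_1,\dots,L_n$ relatively compact sets with $K_{j+1}\supseteq K_j\cup K_jL_jK_j$. If each $A_j$ is $(K_j,L_j)$-small, then $\bigcup_jA_j$ is $K_1$-small.*

(b) *If $K,M$ are scales and $A$ is $MKM$-small, then $M\cdot A$ is $K$-small.*

*Proof.* (a) By downward induction it suffices to treat $n=2$. Cut a $K_1$-chain in $A_1\cup A_2$ at its vertices in $A_2$. A segment between consecutive cuts has product in $K_1\cup K_1L_1K_1\subseteq K_2$. So the part between the first and last cuts has product in $L_2$. The whole product therefore has at most five factors from $K_1\cup L_1\cup L_2$.

(b) Let $g_a:x_{a-1}\to x_a$ be a $K$-chain in $M\cdot A$. Choose $h_a\in M$ from a point of $A$ to $x_a$. The arrows $h_a^{-1}g_ah_{a-1}$ form an $MKM$-chain in $A$. So the original product lies in $M\langle MKM|A\rangle M$. ∎

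## 3. Proof of Theorem A

In §§3–5 the unit space $X$ is compact, and all scales are taken to contain $X$.

The inequality $\operatorname{asdim}_{\rm orb}(G)\le d$ means the following. For each scale $K$ there are a compact $L$ and arbitrary sets $P_0,\dots,P_d$ covering $X$, such that the endpoints of every $K$-chain in any one $P_c$ are joined by an arrow of $L$. In particular, $\operatorname{asdim}_{\rm orb}(G)\le\operatorname{dad}(G)$.

Put $D=\operatorname{dad}(G)<\infty$ and $d=\operatorname{asdim}_{\rm orb}(G)$.

**Lemma 3.** *For each scale $K$, the space $X$ is covered by $d+1$ $K$-small sets, not necessarily open.*

*Proof.* Take $P_c$ and $L$ as above, and let $n$ bound the source fibres of $L$. From $x\in P_c$, at most $n$ points $z$ can be reached by $K$-chains in $P_c$. For each choose $t_z\in K^n$ from $x$ to $z$, with $t_x=x$.

For a chain $g_a:x_{a-1}\to x_a$ in $P_c$ starting at $x$, the arrows $t_{x_a}^{-1}g_at_{x_{a-1}}$ are loops at $x$ lying in $K^{2n+1}$. So its product lies in $K^n\langle K^{2n+1}|\{x\}\rangle$. Since $D<\infty$, finitely many $K^{2n+1}$-small sets cover $X$. Hence all the groups $\langle K^{2n+1}|\{x\}\rangle$ lie in one compact set. ∎

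Let $\mathcal J$ be the collection of compact sets $A\subseteq X$ that, for every scale $K$, are covered by $d+1$ open $K$-small sets. We must show $X\in\mathcal J$.

**Lemma 4.** *A compact set covered by countably many members of $\mathcal J$ belongs to $\mathcal J$. If $A\in\mathcal J$ and $M$ is a scale, then $M\cdot A\in\mathcal J$.*

*Proof.* Let $A\subseteq\bigcup_{j\ge1}A_j$ with $A_j\in\mathcal J$, and let $K_1$ be a scale. Recursively cover $A_j$ by open $(K_j,L_j)$-small sets $U_{j,0},\dots,U_{j,d}$, and put $K_{j+1}=K_j*L_j$. For some $n$, the sets $\bigcup_{j\le n}U_{j,c}$ cover $A$. They are $K_1$-small by Lemma 2(a).

For the second assertion, cover $A$ by $d+1$ compact $MKM$-small sets, and apply Lemmas 2(b) and 1. ∎

The idea is to do dimension theory on the orbit spaces of compact subgroupoids. Let $H\subseteq G$ be a compact subgroupoid. Its orbit relation is closed. So $Y=H^0/H$ is compact Hausdorff, and the quotient map $q:H^0\to Y$ is closed with finite fibres.

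We use these standard facts about normal spaces [En, Chapter 3].

- A countable union of closed sets of dimension $\le n$ has dimension $\le n$.
- (Dowker.) If a closed set $F$, and every closed set disjoint from $F$, has dimension $\le n$, then so does the whole space.
- (Ostrand.) In dimension $\le n$, each finite open cover has an open refinement consisting of $n+1$ families of pairwise disjoint sets.

**Lemma 5.**

(a) *$\dim Y\le\dim X$.*

(b) *If $X$ is metrizable, $N\subseteq H^0$ is $H$-invariant and $\dim(H^0\setminus N)\le0$, then $\dim(Y\setminus q(N))\le0$.*

*Proof.* Let $T_m=\{x\in H^0:|H_x^x|\ge m\}$. These sets are invariant and eventually empty, and $T_1=H^0$.

Suppose $|H_x^x|=m$, and cover $H_x^x$ by $m$ open bisections. The rest of $H$ is compact, and its image under $(r,s)$ misses $(x,x)$. So $x$ has a neighbourhood $O$ in $H^0$ such that these bisections cover $H|_O$. Thus each $z\in O$ has $|H_z^z|\le m$, and if equality holds, then $z$ is equivalent to no other point of $O$. It follows that each $T_m$ is closed and that $q$ is locally injective on $T_m\setminus T_{m+1}$.

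(a) A compact subset of $q(T_m)\setminus q(T_{m+1})$ is a finite union of homeomorphic images of compact subsets of $X$. It therefore has dimension at most $\dim X$. Apply Dowker's theorem by downward induction on $m$.

(b) Each $T_m\setminus T_{m+1}$ is $\sigma$-compact. So $H^0$ is a countable union of compact sets $C$ on which $q$ is injective. The sets $q(C)\setminus q(N)\cong C\setminus N$ are closed in $Y\setminus q(N)$ and cover it. Apply the sum theorem. ∎

**Proposition 6.** *Let $A\subseteq X$ be compact and $n\ge0$. Suppose that, for every compact subgroupoid $H$ with $H^0\subseteq A$ and every finite open cover $\mathcal V$ of $Y=H^0/H$, there are families $\mathcal W_0,\dots,\mathcal W_n$ of open subsets of $Y$ such that:*

1. *each $\mathcal W_l$ is pairwise disjoint, and each of its members lies in a member of $\mathcal V$;*
2. *the preimage under $q$ of the part of $Y$ not covered by these families belongs to $\mathcal J$.*

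*Then $A\in\mathcal J$.*

*Proof.* Fix a scale $K_1$. Put $t=(D+1)(n+1)$, and enumerate the pairs $(i,l)$, with $0\le i\le D$ and $0\le l\le n$, as $j(i,l)=1,\dots,t$.

For $j=1,\dots,t$, use Lemma 3 to choose a symmetric, open, relatively compact $L_j$ such that $X$ is covered by $d+1$ $(K_j,L_j)$-small sets. Put $K_{j+1}=K_j*L_j$.

Write $A=A_0\cup\dots\cup A_D$ with each $A_i$ compact and $K_t$-small. By Lemma 1, $H_i=\langle K_t|A_i\rangle$ is a compact subgroupoid with unit space $A_i$. Let $q_i:A_i\to Y_i$ be its quotient map.

Each fibre of $q_i$ is finite. By Lemma 1 it is covered, for each $j\le t$, by $d+1$ open $(K_j,L_j)$-small sets. Since $q_i$ is closed, $Y_i$ has a finite open cover $\mathcal V_i$ such that the same is true of $q_i^{-1}(V)$ for every $V\in\mathcal V_i$. The hypothesis provides families $\mathcal W_{i,l}$ and a remainder $B_i\in\mathcal J$.

Let $j=j(i,l)$. For $W\in\mathcal W_{i,l}$, write $q_i^{-1}(W)$ as a union of $(K_j,L_j)$-small sets $S_{W,0},\dots,S_{W,d}$ that are open in $A_i$. Put $S_{j,c}=\bigcup_{W\in\mathcal W_{i,l}}S_{W,c}$. A $K_j$-chain in $A_i$ stays in one fibre of $q_i$, and the sets $W$ are disjoint. Hence $S_{j,c}$ is $(K_j,L_j)$-small.

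By Lemma 4, $\bigcup_iB_i$ is covered by open $K_{t+1}$-small sets $U_0,\dots,U_d$. By Lemma 2(a), each set $S_{1,c}\cup\dots\cup S_{t,c}\cup U_c$ is $K_1$-small.

For each $i$, the sets $S_{j(i,l),c}$ and $U_c\cap A_i$ form a finite open cover of $A_i$. Shrink these covers to compact covers, and take the union of all sets with the same index $c$. This covers $A$ by $d+1$ compact $K_1$-small sets. Lemma 1 finishes the proof. ∎

*Proof of Theorem A.* Suppose first that $\dim X\le n$. By Lemma 5(a) and Ostrand's theorem, Proposition 6 applies to $A=X$ with empty remainder.

Now let $X$ be metrizable and countable-dimensional. By a theorem of Hurewicz [En, §7.1], the transfinite small inductive dimension $\operatorname{trind}A$ is defined for every compact $A\subseteq X$. We prove $A\in\mathcal J$ by induction on it, starting from the empty set.

The space $A$ has a countable base whose boundaries have smaller $\operatorname{trind}$, and hence belong to $\mathcal J$. If $N_0$ is the union of these boundaries, then $\dim(A\setminus N_0)\le0$.

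Let $H$ and $\mathcal V$ be as in Proposition 6, and put $N=H\cdot(N_0\cap H^0)$. By Lemma 4, $N$ is a countable union of members of $\mathcal J$. By Lemma 5(b), $Y'=Y\setminus q(N)$ has a partition into relatively clopen sets $Y'_V\subseteq V$, for $V\in\mathcal V$. Choose a metric on $Y$ and put
$$W_V=\{y\in V:\operatorname{dist}(y,Y'_V)<\operatorname{dist}(y,Y'\setminus Y'_V)\},$$
where $\operatorname{dist}(y,\emptyset)=\infty$. These sets are open and disjoint, and they cover $Y'$. The preimage of the remainder is a compact subset of $N$, so it belongs to $\mathcal J$ by Lemma 4. Proposition 6, with $n=0$, gives $A\in\mathcal J$. ∎

## 4. The counterexamples

We use the maximum norm on $\mathbb R^4$. A *square of side $\ell$* is a closed 2-cell of the cubical lattice $\ell\mathbb Z^4$. An *$R$-chain* is a finite sequence with steps of length at most $R$. A set is *$(d;R,L)$-thin* if it is a union of $d+1$ sets, in each of which all $R$-chains have diameter at most $L$.

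We replace each square by a block in which a hole can be opened at either of two places. Either hole makes the block thin. A torus forces the loops around the two holes to commute, and this will prevent a continuous transition between the two ways of being thin.

### 4.1. The block

Start with $P=[-4,4]^2\times\{0\}^2$ and make two changes.

1. Replace the face $[-1,0]^2\times\{0\}^2$ of the cube $[-1,0]^2\times[0,1]\times\{0\}$ by its other five faces.
2. Replace the face $[-1,0]\times\{0\}\times[0,1]\times\{0\}$ of the cube $[-1,0]\times\{0\}\times[0,1]^2$ by its other five faces.

Each cube meets the preceding surface exactly in the replaced face. So the result is a disc $\Sigma$ with boundary $\partial P$. Moreover,
$$\Sigma\cap[0,1]^4=\Delta_0\cup\Delta_1,\qquad \Delta_0=[0,1]^2\times\{0\}^2,\quad\Delta_1=\{0\}^2\times[0,1]^2.$$
The torus $T=\partial([0,1]^2)\times\partial([0,1]^2)$ therefore meets $\Sigma$ exactly in the figure eight $\partial\Delta_0\cup\partial\Delta_1$. Put
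$$Q=\Sigma\cup T,\qquad Q_0=Q\setminus\operatorname{int}\Delta_1,\qquad Q_1=Q\setminus\operatorname{int}\Delta_0.$$

Each $Q_i$ retracts onto $\partial P$. Indeed, the punctured disc $\Sigma\setminus\operatorname{int}\Delta_{1-i}$ does. The torus is obtained from the figure eight by attaching a 2-cell along a commutator, and the retraction extends over this cell because $\pi_1(\partial P)$ is abelian. Fix such retractions.

For a square $\sigma$ of side $\ell$, carry $P$ onto $\sigma$ by a coordinate permutation depending only on the direction of $\sigma$, followed by a dilation and a translation. This defines $Q^\sigma$, $Q_i^\sigma$ and $\Delta_i^\sigma$.

The block $Q^\sigma$ agrees with $\sigma$ outside the ball of radius $\ell/8$ about the centre of $\sigma$. That centre is at distance at least $\ell/2$ from every other square of side $\ell$. So blocks of distinct squares $\sigma,\sigma'$ of equal side meet only in $\partial\sigma\cap\partial\sigma'$.

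**Lemma 7.** *There is $\delta\in(0,1/4)$ with the following properties.*

(a) *The closed $\delta$-neighbourhood $N_0$ of the 2-skeleton of $\frac18\mathbb Z^4$ is $(2;\delta,3)$-thin, using $\mathbb Z^4$-invariant sets.*

(b) *For every choice of $i(\sigma)\in\{0,1\}$, the closed $\delta$-neighbourhood of $\bigcup_\sigma Q^\sigma_{i(\sigma)}$ is $(1;\delta,3)$-thin. Here $\sigma$ runs over all unit squares.*

*Proof.* It suffices to cover the complexes by three and two families respectively, consisting of sets of diameter at most $5/2$, with distinct members of each family more than $3\delta$ apart. We then take $\delta$-neighbourhoods.

For (a), use the standard periodic cover by neighbourhoods of the vertices, thinner neighbourhoods of the remaining parts of the edges, and the remaining parts of the squares.

For (b), the retractions combine to a map $\rho$ onto the 1-skeleton of $\mathbb Z^4$ that moves points by at most $1$. Up to translation there are only finitely many pairs of blocks within distance $1$ of each other. So there is $\delta$, independent of the choices, such that $|z-z'|\le3\delta$ implies $|\rho(z)-\rho(z')|<1/4$. Pull back under $\rho$ the family of closed $1/4$-neighbourhoods of vertices and the family of middle halves of edges. ∎

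### 4.2. Iteration

Fix a multiple $m$ of $8$ with $m\ge1/\delta$. Let $\mathcal S$ be the set of all squares of side $m^j$, $j\in\mathbb Z$, and let $Y=[0,1]^{\mathcal S}$.

The *children* of a square $\sigma\in\mathcal S$ of side $\ell$ are the squares of side $\ell/m$ contained in $Q^\sigma$. A square has at most one parent. All descendants of $\sigma$ lie within $\frac\ell8(1+m^{-1}+\cdots)\le\ell/4$ of $\sigma$.

For $y\in Y$ and a child $\tau$ of $\sigma$, define the *weight*
$$u_y(\tau)=\begin{cases}\max(0,1-2y_\sigma)&\text{if }\tau\subseteq\Delta_0^\sigma,\\ \max(0,2y_\sigma-1)&\text{if }\tau\subseteq\Delta_1^\sigma,\\1&\text{otherwise.}\end{cases}$$
For a line of descent $\sigma=\tau_0,\dots,\tau_k=\tau$, put $u_y(\sigma,\tau)=\prod_{a=1}^ku_y(\tau_a)$.

Put $N_j=m^jN_0$. Let $N_j(y)$ be the closed $\delta m^j$-neighbourhood of $\bigcup_\sigma Q^\sigma_{i(\sigma)}$, where $\sigma$ runs over the squares of side $m^j$, and $i(\sigma)=0$ exactly when $y_\sigma<1/2$. By Lemma 7, $N_j$ is $(2;\delta m^j,3m^j)$-thin and $N_j(y)$ is $(1;\delta m^j,3m^j)$-thin. Since $m^{j-1}/4\le\delta m^j$, we have:

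> **(∗)** If $\tau$ is a child of a square of side $m^j$, then $\tau$ and all its descendants lie in $N_j$. If $u_y(\tau)>0$, they also lie in $N_j(y)$.

The next proposition shows that this thinness cannot be realized continuously in $y$.

**Proposition 8.** *Let $\sigma_*\in\mathcal S$ have side $\ell$, and let $k\ge1$. For each descendant $\tau$ of generation $k$, let $F_0(\tau),F_1(\tau)$ be closed sets covering $Y$. Then, for some $y\in Y$ and $i\in\{0,1\}$, the set*
$$\bigcup\{\tau:\ u_y(\sigma_*,\tau)=1,\ y\in F_i(\tau)\}$$
*has a connected component of diameter at least $\ell/8$.*

*Proof.* Call the descendants of generation $k$ *leaves*, and those of generations $0,\dots,k-1$ *inner squares*. Freeze all coordinates not indexed by inner squares, so that $y$ ranges over a finite-dimensional cube.

**Step 1: coning off.** For an inner square or leaf $\sigma$, let $Z_{\sigma,i}(y)$ be the union of the leaves $\tau$ descending from or equal to $\sigma$ with $u_y(\sigma,\tau)=1$ and $y\in F_i(\tau)$. Put $Z_\sigma(y)=Z_{\sigma,0}(y)\cup Z_{\sigma,1}(y)$. The boundary of an inner square is covered by boundaries of children of weight $1$. So, by induction, $\partial\sigma\subseteq Z_\sigma(y)$.

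Form $\widehat Z_\sigma(y)$ by attaching to $Z_\sigma(y)$ a cone over each component of $Z_{\sigma,0}(y)$ and over each component of $Z_{\sigma,1}(y)$. This is a union of two subcomplexes, each with contractible components. By van Kampen's theorem, *its fundamental group at any base point is free*.

There are two kinds of inclusions.

- For $y'$ near $y$, we have $Z_{\sigma,i}(y')\subseteq Z_{\sigma,i}(y)$, because finitely many closed conditions define these sets.
- For a child $\tau$ of $\sigma$ with $u_y(\tau)=1$, we have $Z_{\tau,i}(y)\subseteq Z_{\sigma,i}(y)$.

In both cases the inclusions extend to maps of the coned spaces.

Say that $\sigma$ is *filled at $y$* if $\partial\sigma$ is null-homotopic in $\widehat Z_\sigma(y)$. By the first inclusion, this is a closed condition on $y$. Leaves are always filled.

**Step 2: one block.** Fix an inner square $\sigma$. Let $C_\sigma$ be the closed set of parameters at which all its children are filled.

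Let $Q^\sigma(y)$ be the union of the children of weight $1$. It always contains $Q^\sigma\setminus(\operatorname{int}\Delta^\sigma_0\cup\operatorname{int}\Delta^\sigma_1)$, and it contains $\Delta_i^\sigma$ when $y_\sigma=i$. For $y\in C_\sigma$, the inclusion of the boundaries of these children extends to a map
$$Q^\sigma(y)\longrightarrow\widehat Z_\sigma(y).\tag{2}$$

Let $a,b$ be the loops $\partial\Delta_0^\sigma,\partial\Delta_1^\sigma$, based at their common vertex. Since $Q^\sigma(y)$ contains the torus, $a$ and $b$ commute in $\pi_1(\widehat Z_\sigma(y))$. Let $\Lambda(y)\subseteq\mathbb Z^2$ be the kernel of $(p,q)\mapsto a^pb^q$. An abelian subgroup of a free group is trivial or infinite cyclic. Hence *$\Lambda(y)$ is a nonzero direct summand of $\mathbb Z^2$*. Also $\Lambda(y')\subseteq\Lambda(y)$ for $y'\in C_\sigma$ near $y$.

Put
$$P_0=\{y\in C_\sigma:\Lambda(y)\supseteq\mathbb Z\times0\},\qquad P_1=\{y\in C_\sigma:\Lambda(y)\ne\mathbb Z\times0\}.$$
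These sets cover $C_\sigma$. The set $P_0$ is closed by the semicontinuity just noted. The set $P_1$ is also closed: if $\Lambda(y)=\mathbb Z\times0$, then nearby kernels are nonzero summands contained in $\mathbb Z\times0$, and so equal it.

Let $I_i$ be the face $\{y_\sigma=i\}$ of the cube. By (2), $a$ is trivial on $C_\sigma\cap I_0$ and $b$ is trivial on $C_\sigma\cap I_1$. So $C_\sigma\cap I_i\subseteq P_i$.

If $y\in P_0\cap P_1$, then $\Lambda(y)=\mathbb Z^2$. In that case (2) extends over both $\Delta_i^\sigma$, and hence over a disc bounded by $\partial\sigma$. So $\sigma$ is filled at $y$.

Define the continuous function
$$\varphi_\sigma(y)=\operatorname{dist}(y,P_0\cup I_0)-\operatorname{dist}(y,P_1\cup I_1).$$
It is $\le0$ on $I_0$ and $\ge0$ on $I_1$. If $y\in C_\sigma$, one of the two distances vanishes. If also $\varphi_\sigma(y)=0$, then both vanish, so $y\in P_0\cap P_1$ and $\sigma$ is filled at $y$.

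**Step 3: all blocks at once.** By the Poincaré–Miranda theorem, the functions $\varphi_\sigma$ have a common zero $y$. By Step 2 and induction upwards from the leaves, every inner square is filled at $y$. In particular, $\sigma_*$ is filled.

**Step 4: a large component.** Suppose that all components $W$ of $Z_{\sigma_*,0}(y)$ and $Z_{\sigma_*,1}(y)$ have diameter less than $\ell/8$. Enlarge them to open sets of diameter less than $\ell/8$, keeping those with the same index $i$ disjoint. The nerve $\mathcal N$ of these sets is a finite graph.

A partition of unity gives a map $\nu:Z_{\sigma_*}(y)\to\mathcal N$ that sends each $W$ into the closed star of its vertex. Stars are contractible, so $\nu$ extends over $\widehat Z_{\sigma_*}(y)$. Thus $\nu|_{\partial\sigma_*}$ is null-homotopic.

Let $p$ be the coordinate projection onto the plane $\Pi$ of $\sigma_*$. Define $h:\mathcal N\to\Pi$ by sending the vertex $W$ to a point of $p(W)$ and extending linearly. Then $|h\nu-p|\le\ell/8$.

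The set $h(\mathcal N)$ is a finite union of segments and points. So it misses some $z\in\sigma_*$ at distance greater than $\ell/4$ from $\partial\sigma_*$. The linear homotopy to $p$ shows that $h\nu|_{\partial\sigma_*}$ winds once around $z$. But this loop is null-homotopic in $h(\mathcal N)\subseteq\Pi\setminus\{z\}$, a contradiction. ∎

### 4.3. Proof of Theorem B

Write $v_\tau$ for the coordinatewise least vertex of a square $\tau$. Intersecting squares of side $\ell$ have least vertices at distance at most $\ell$.

Let $\sigma_k=[0,m^k]^2\times\{0\}^2$. For $k\ge1$ and $y\in Y$, define $w_{k,y}:\mathbb Z^4\to[0,1]$ by
$$w_{k,y}(v)=\max\{u_y(\sigma_k,\tau):\tau\text{ a unit square descending from }\sigma_k,\ v_\tau=v\},$$
with $\max\emptyset=0$. This depends continuously on $y$.

Since $\sigma_k$ is a child of $\sigma_{k+1}$ of weight $1$, we have $w_{k,y}\le w_{k+1,y}$. Write $\operatorname{supp}w=\{v:w(v)>0\}$. Increasing $k$ if necessary, (∗) gives
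$$\operatorname{supp}w_{k,y}\subseteq N_j\cap N_j(y)\qquad\text{for all }j\ge1.$$

Let $\Omega=\varprojlim\mathbb Z^4/m^j\mathbb Z^4$. The group $\mathbb Z^4$ acts freely on $\Omega\times[0,1]^{\mathbb Z^4}$ by
$$v\cdot(\omega,w)=(\omega+v,\ w(\,\cdot+v)).$$
Let $X$ be the closure of the union of the orbits of the points $x_{k,y}=(0,w_{k,y})$. For all $(\omega,w)\in X$ and $j\ge1$:

(i) $\operatorname{supp}w$ is $(1;\delta m^j,3m^j)$-thin;

(ii) $\omega_j+\operatorname{supp}w\subseteq N_j$, where $\omega_j\in\mathbb Z^4$ is any representative of $\omega$ modulo $m^j$.

Both properties hold on the dense set of translates of the $x_{k,y}$. A finite subset of $\operatorname{supp}w$ lies in $\operatorname{supp}w'$ for all $w'$ near $w$, which gives (ii) on $X$. It also gives (i), since thinness with fixed constants can be tested on finite subsets, by compactness of the space of colourings.

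Put $U=\{(\omega,w)\in X:w(0)>0\}$ and
$$G=X\cup(\mathbb Z^4\ltimes X)|_U.$$
This is an open subgroupoid of $\mathbb Z^4\ltimes X$. It is principal, étale and second countable, with compact unit space $X$. It is the groupoid of the partial action with domains $U\cap(v\cdot U)$ for $v\ne0$. Call $v$ the *label* of the arrow $(v,x):x\to v\cdot x$.

**Upper bounds.** Let $K$ be a scale of $G$, and choose $j\geq1$ so that its labels have norm at most $\delta m^j$. The set $C=s(K\setminus X)$ is a compact subset of $U$, and $\langle K|X\rangle\subseteq X\cup G|_C$. So a set $A$ is $K$-small in $G$ as soon as the labels of $\langle K|A\rangle$ are bounded.

A chain of non-unit arrows of $K$ in the orbit of $x=(\omega,w)$ has vertices $v_a\cdot x$, where $(v_a)$ is a $\delta m^j$-chain in $\operatorname{supp}w$.

Choose one point $x=(\omega,w)$ in each $\mathbb Z^4$-orbit. Transfer the two-colouring of $\operatorname{supp}w$ given by (i) along $v\mapsto v\cdot x$, and colour $X\setminus U$ arbitrarily. Both colour classes are $K$-small. So $\operatorname{asdim}(G)=\operatorname{asdim}_{\rm orb}(G)\le1$.

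Next let $P_0,P_1,P_2$ be $m^j\mathbb Z^4$-invariant sets witnessing the thinness of $N_j$. The sets
$$A_i=\{(\omega,w)\in X:\ \omega_j\in P_i\ \text{ or }\ \omega_j\notin N_j\}$$
are clopen and cover $X$. By (ii), a chain of non-unit arrows of $K$ in $A_i$ gives a $\delta m^j$-chain $(\omega_j+v_a)$ in $P_i$. So each $A_i$ is $K$-small, and $\operatorname{dad}(G)\le2$.

**Lower bounds.** Consider the scale
$$K=X\cup\{(v,(\omega,w)):|v|\le1,\ w(0)=w(v)=1\}.$$
Suppose $\operatorname{dad}(G)\le1$. Then $X=A_0\cup A_1$, where the $A_i$ are compact and all labels of $\langle K|A_i\rangle$ have norm at most some $L$.

Choose $k$ with $m^k>8(L+1)$. For the unit squares $\tau$ descending from $\sigma_k$, put
$$F_i(\tau)=\{y:v_\tau\cdot x_{k,y}\in A_i\}.$$
These are closed sets covering $Y$.

Take a sequence of such squares, consecutive ones intersecting, with $u_y(\sigma_k,\tau)=1$ and $y\in F_i(\tau)$. The points $v_\tau\cdot x_{k,y}$ are then the vertices of a $K$-chain in $A_i$. So every component in Proposition 8 has diameter at most $L+1<m^k/8$, a contradiction. Hence $\operatorname{dad}(G)=2$.

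Finally, if $\operatorname{asdim}(G)$ were $0$, principality would make $X$ itself $K$-small for every $K$, giving $\operatorname{dad}(G)=0$. So $\operatorname{asdim}(G)=1$. ∎

### 4.4. Proof of Theorem E

Let $\sigma_0=[0,1]^2\times\{0\}^2$, and let $B\subseteq\mathbb R^4$ be a closed ball containing all its descendants. Let $E_k\subseteq Y\times B$ consist of the pairs $(y,z)$ such that $z$ lies in a descendant $\tau$ of generation $k$ with $u_y(\sigma_0,\tau)=1$. Put
$$E=\bigcap_n\overline{\bigcup_{k\ge n}E_k},$$
and let $f:E\to Y$ be the projection.

Let $(y,z)=\lim(y_n,z_n)$, with $(y_n,z_n)\in E_{k_n}$ and $k_n\to\infty$. Fix $j\le0$. After passing to a subsequence, all $z_n$ lie in descendants of one square $\tau$ of side $m^{j-1}$ with $u_{y_n}(\tau)=1$. Then $u_y(\tau)=1$, and (∗) gives $z\in N_j(y)$.

So each fibre of $f$ is $(1;\delta m^j,3m^j)$-thin for all $j\le0$. The open $\delta m^j/2$-neighbourhoods of the chain components of the two colours form a cover of multiplicity at most $2$ and mesh at most $4m^j$. Hence the fibres have dimension at most $1$.

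Given $g:E\to[0,1]$, extend it continuously to $Y\times B$. Choose $\varepsilon_k\to0$ such that $|g(y,z)-g(y,z')|<\varepsilon_k$ whenever $|z-z'|\le m^{-k}$. For $\tau$ of generation $k$, put
$$F_i(\tau)=\Big\{y:\ g(y,v_\tau)\in\bigcup_{n\equiv i\ (\mathrm{mod}\ 2)}[n\varepsilon_k,(n+1)\varepsilon_k]\Big\}.$$

Proposition 8 gives a continuum $\{y_k\}\times C_k\subseteq E_k$ with $\operatorname{diam}C_k\ge1/8$, made of squares of one colour. Their values $g(y_k,v_\tau)$ lie in a single interval of length $\varepsilon_k$. So $g$ oscillates by at most $3\varepsilon_k$ on this continuum. A subsequential Hausdorff limit is a nondegenerate continuum in $E$ on which $(f,g)$ is constant. ∎

## 5. Proof of Theorem C

Let $D=\operatorname{dad}(\Gamma\ltimes X)<\infty$ and $d=\operatorname{asdim}\Gamma\le D$. We must cover $X$ by $d+1$ open $K_1$-small sets, where $K_1=S_1\times X$ and $S_1\ni1$ is finite and symmetric.

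Passing to the subgroup generated by $S_1$ increases neither dimension. So assume that $\Gamma$ is finitely generated, that $E$ is an $n$-dimensional $\Gamma$-CW model for $\underline E\Gamma$, and that the finite subgroups of $\Gamma$ have bounded order.

**Invariant colourings.** Kasprowski [Ka, Corollary 1.2] proved that taking quotients of a family of proper metric spaces by isometric actions of finite groups of bounded order preserves its uniform asymptotic dimension. So the spaces $F\backslash\Gamma$, with $F$ finite, have asymptotic dimension at most $d$ uniformly.

Pulling colourings back to $\Gamma$ gives monochromatic components of uniformly bounded cardinality. Thus for every finite symmetric $S$ there is a finite symmetric $T$ with this property: each finite subgroup $F$ admits a left $F$-invariant colouring $c:\Gamma\to\{0,\dots,d\}$ such that
$$c(\eta_0)=\dots=c(\eta_p)\ \text{ and }\ \eta_{a-1}^{-1}\eta_a\in S\text{ for all }a\quad\Longrightarrow\quad\eta_0^{-1}\eta_p\in T.\tag{3}$$
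Apply this to the stabilizer of one open cell in each orbit of cells of $E$, and translate. We obtain colourings $c_e$, indexed by the open cells, that satisfy (3) and $c_{\gamma e}(\gamma\eta)=c_e(\eta)$.

Put $t=(D+1)(n+1)$, and enumerate pairs as $j(i,l)$, as in Proposition 6. Recursively choose $T_j$ and colourings $c^j_e$ for $S_j$. Put $L_j=T_j\times X$, and define $S_{j+1}$ by $K_{j+1}=K_j*L_j=S_{j+1}\times X$.

Cover $X$ by compact $K_t$-small sets $A_0,\dots,A_D$. By Lemma 1, the groupoids $H_i=\langle K_t|A_i\rangle$ are compact.

**Maps to $E$.** We claim there is a continuous $\phi_i:A_i\to E$ with $\phi_i(\gamma x)=\gamma\phi_i(x)$ for all $(\gamma,x)\in H_i$.

Let $Z$ be the quotient of $\Gamma\times A_i$ by the relation $(\eta\gamma,x)\sim(\eta,\gamma x)$, for $(\gamma,x)\in H_i$. This relation is closed and involves only finitely many $\gamma$. So the quotient map is proper, $Z$ is locally compact Hausdorff, and left multiplication defines a proper cocompact action on $Z$.

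Choose $\chi\in C_c(Z)$ nonnegative and positive on the image of $\{1\}\times A_i$. Normalizing $(\chi(\gamma^{-1}z))_{\gamma\in\Gamma}$ gives an equivariant map from $Z$ to a Rips complex of $\Gamma$. That complex maps equivariantly to $E$, by the universal property of $E$. Composing with $x\mapsto[1,x]$ gives $\phi_i$.

**The cover.** Fix $i$, and treat $l=0,\dots,n$ in turn, with $j=j(i,l)$. Remove from $\phi_i^{-1}(E^{(l)})$ the open sets constructed at the earlier values of $l$. What remains is a compact set $C$ that maps into the union of the open $l$-cells. The cell $e(x)$ containing $\phi_i(x)$ is locally constant on $C$. Colour $x\in C$ by $c^j_{e(x)}(1)$.

A $K_j$-chain in $C$ lies in $H_i$. If it starts at $x$ and its initial products are $(\gamma_a,x)$, then its vertices have colours
$$c^j_{\gamma_ae(x)}(1)=c^j_{e(x)}(\gamma_a^{-1}).$$
By (3), applied to $\eta_a=\gamma_a^{-1}$, the compact colour classes are $(K_j,L_j)$-small. By Lemma 1, enlarge them to open $(K_j,L_j)$-small sets $U_{j,0},\dots,U_{j,d}$.

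The $d+1$ sets $\bigcup_jU_{j,c}$ cover $X$, and they are $K_1$-small by Lemma 2(a). This proves the first assertion.

**Linear groups.** Let $\Gamma$ be linear in characteristic zero, and suppose the action has finite $\operatorname{dad}$. Then $\operatorname{asdim}\Gamma<\infty$. The asymptotic dimension of a finitely generated nilpotent group is its Hirsch length [DS]. So the finitely generated unipotent subgroups of $\Gamma$ have bounded Hirsch length. By Alperin and Shalen [AS], this implies that every finitely generated subgroup of $\Gamma$ has finite virtual cohomological dimension. The first assertion now applies. ∎

## 6. Proof of Theorem D

Unit spaces are now only locally compact. The following lemma is a form of [Bö, Proposition 2.12].

**Lemma 9.** *Let $\operatorname{dad}(G)\le d\le k$, and let $K$ be a scale. There are compact $K$-small sets $A_0,\dots,A_k\subseteq s(K)$ covering each point of $s(K)$ at least $k+1-d$ times.*

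*Proof.* We use induction on $k$. The case $k=d$ is the definition.

Take such sets $A_0,\dots,A_k$ for the scale $K^3$. By Lemmas 2(b) and 1, there are open $K$-small sets $U_i\supseteq K\cdot A_i$. Let $A'$ be the compact set of points of $s(K)$ lying in at most $k+1-d$ of the $U_i$.

For $x\in A'$, the index sets $\{i:x\in A_i\}$ and $\{i:x\in U_i\}$ coincide. So this index set is constant along $K$-chains in $A'$, and each such chain lies in one $A_i$. Hence $A'$ is $K$-small, and it has an open $K$-small neighbourhood $U_{k+1}$.

The sets $U_0,\dots,U_{k+1}$ cover $s(K)$ at least $k+2-d$ times. Give each $x\in s(K)$ a compact neighbourhood in $s(K)$ lying in every $U_i$ that contains $x$. Finitely many of these cover $s(K)$. For each $i$, take the union of those that lie in $U_i$. ∎

*Proof of Theorem D.* We follow the scheme of [BDLM]. Assume that $n=\operatorname{dad}(H)$ and $p=\operatorname{dad}(\pi)$ are finite. Put $k=n+p$, and let $K$ be a scale of $G$.

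By Lemma 9, there are compact $\pi(K)$-small sets $A_0,\dots,A_k$ covering $s(\pi(K))$ at least $p+1$ times. The groupoids $M_j=\langle\pi(K)|A_j\rangle$ are compact, so $M=\pi(K)\cup\bigcup_jM_j$ is a scale.

Apply $\operatorname{dad}(H)=n$ to an open relatively compact neighbourhood of $M$. This gives open sets $V_0,\dots,V_n$ covering $s(M)$, and open relatively compact subgroupoids $N_i\supseteq M\cap H|_{V_i}$.

By Lemma 1, every scale in $N_i$ generates a compact subgroupoid. So $\operatorname{dad}(N_i)=0$, and hence $\operatorname{dad}(\pi^{-1}(N_i))\le p$. Write $s(K)=C_0\cup\dots\cup C_n$, with $C_i$ compact and $\pi(C_i)\subseteq V_i$.

Put $K_0=K$, and proceed recursively for $i=0,\dots,n$. The set
$$K_i'=K_i\cap\pi^{-1}(M)\cap G|_{C_i}$$
is a scale of $\pi^{-1}(N_i)$ with $s(K_i')=C_i$. By Lemma 9, there are a compact symmetric $L_i$ and compact $(K_i',L_i)$-small sets $B_{i,0},\dots,B_{i,k}\subseteq C_i$ covering $C_i$ at least $n+1$ times. Put $K_{i+1}=K_i*L_i$.

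Define the compact sets
$$W_j=\pi^{-1}(A_j)\cap\bigcup_{i=0}^nB_{i,j}\qquad(0\le j\le k).$$
If $x\in C_i$, then $\pi(x)\in A_j$ for at least $p+1$ indices $j$, and $x\in B_{i,j}$ for at least $n+1$ indices $j$. There are only $n+p+1$ indices, so the $W_j$ cover $s(K)$.

Fix $j$, and let $P=\pi^{-1}(M_j)$, a closed subgroupoid of $G$. Since $M_j\subseteq M$, each $B_{i,j}$ is $(K_i\cap P,\,L_i\cap P)$-small. Lemma 2(a), applied to the scales $K_i\cap P$, shows that $\bigcup_iB_{i,j}$ is $(K\cap P)$-small.

Every arrow of $K$ with both ends in $W_j$ lies in $P$. Hence $W_j$ is $K$-small. By Lemma 1, $\operatorname{dad}(G)\le k$. ∎
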